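# An undamped Higgs mode in a topological Fermi superfluid with Raman-type spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized time-dependent Bogoliubov-de Gennes equations of a uniform one-dimensional Fermi superfluid with Raman-type spin-orbit coupling. Simulations of this system have shown two Higgs oscillations, which were assigned to twice the minima of the two quasiparticle branches. We prove that every stable topological state whose gap $E_g$ is attained at nonzero momentum has exactly one Higgs mode strictly below $2E_g$. The mode is undamped in linear response and exists at every interaction strength. The same proof covers the two-dimensional Rashba gas. At weak coupling the mode exists if and only if the superfluid is topological, and we obtain its binding energy. We also derive the long-time response to a small change of the Zeeman field. Under nondegeneracy conditions, it consists of this mode, when present, and of $t^{-3/2}$ tails from three pair-breaking continua. One of these supplies a third, interband frequency.

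## I. INTRODUCTION

The Higgs mode of a Fermi superfluid is an oscillation of the modulus of the order parameter [1], and it has been observed in ultracold gases [2]. In Bardeen-Cooper-Schrieffer (BCS) theory it is not a discrete excitation. Volkov and Kogan showed that it lies exactly at the pair-breaking threshold and decays as $t^{-1/2}$ [3]. The decay becomes $t^{-3/2}$ on the molecular side of the three-dimensional crossover [4] and in two-band superconductors [5].

Several mechanisms can move the mode below the threshold. Barankov and Levitov did so with an energy-dependent pairing interaction [6], which is the closest precedent for the effect found here. Other routes use confinement [7], long-range forces [8], correlations beyond mean field [9], or retardation [10].

For spin-orbit-coupled (SOC) gases, He and Huang studied the Gaussian fluctuations of the Rashba model and described the Higgs mode as a resonance in the continuum [11]. Persistent oscillations were found numerically after finite quenches [12–14]. In one dimension, Fan, Chen and Zou simulated ramps of the Zeeman field and found two frequencies [15]. They identified these, to within a few percent, with the Volkov-Kogan values $2\min E_-$ and $2\min E_+$, where $E_\pm$ are the quasiparticle branches. Gao et al. later computed the dynamic structure factors numerically and distinguished the intraband and interband continua [16].

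In this work we treat the model of Ref. [15] analytically. The main step is an algebraic identity for the Higgs dispersion function at threshold. It shows that the topological state binds a discrete mode, with only a contact interaction and already at mean-field level. To our knowledge this has not been shown before. All results concern an infinite uniform system at zero temperature, in the mean-field theory of Ref. [15], to first order in the perturbation.

Section II derives the response function. Section III proves that the mode exists, locates it, and gives the dynamics after a change of the Zeeman field. Section IV concludes.

## II. MODEL AND HAMILTONIAN

The single-particle Hamiltonian is $\xi+\lambda k\sigma_y-h\sigma_z$, with $\xi=k^2/2m-\mu$ and $\hbar=1$. The contact interaction has strength $g<0$. In the Nambu basis $(\psi_\uparrow,\psi_\downarrow,\psi^\dagger_\downarrow,-\psi^\dagger_\uparrow)$, with spin axes $s_z=\sigma_y$ and $s_x=-\sigma_z$, the Bogoliubov-de Gennes (BdG) matrix is

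$$H=\xi\tau_z+a\,s_z\tau_z+h\,s_x+\Delta\tau_x,\qquad a=\lambda k. \tag{1}$$

We take $\lambda,h,\Delta>0$ and put $\beta=2m\lambda^2$, so that $a^2=\beta(\xi+\mu)$. Even functions of $k$ are then functions of $\xi\ge-\mu$, and we write $\int_k=\int dk/2\pi=\int\rho(\xi)d\xi$. Define

$$X^2=\xi^2+\Delta^2,\quad r^2=a^2+h^2,\quad A=X^2+r^2,\quad T=X^2-r^2,\quad R=\sqrt{a^2\xi^2+h^2X^2}.$$

The quasiparticle energies are $E_\pm=\sqrt{A\pm2R}$. With $p,q=(E_+\pm E_-)/2$ and $d=E_+E_-$,

$$d^2=T^2+4a^2\Delta^2,\quad p^2,q^2=\frac{A\pm d}{2},\quad pq=R,\quad (p^2-X^2)(p^2-r^2)=a^2\Delta^2. \tag{2}$$

The state is topological if $h^2>\mu^2+\Delta^2$ [17], that is, if $T<0$ at $k=0$. For the opposite inequality we call it a BCS state. In both cases $E_g=\min_kE_->0$. The gap equation is

$$\Gamma\equiv\frac4{|g|}=\int_k\frac2\Delta\frac{\partial p}{\partial\Delta}=\int_k\frac{2(p^2-h^2)}{pd}. \tag{3}$$

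A time-dependent gauge transformation keeps $\Delta(t)$ real. It adds a term $\delta\xi(t)\tau_z$ to $H$, and number conservation fixes $\delta\xi$. The perturbation is therefore $\delta\Delta\,\tau_x+\delta\xi\,\tau_z+\delta h\,s_x$. We need its matrix elements $V^\Delta,V^\xi,V^h$ between occupied and empty states.

The real orthogonal matrix $J=is_z\tau_y$ anticommutes with $H$, so it maps the positive-energy states $|\pm\rangle$ to the occupied ones. Multiplying $\tau_x,\tau_z,s_x$ by $J$ gives the real symmetric matrices $-s_z\tau_z,\ s_z\tau_x,\ s_y\tau_y$. There are thus three channels $c$, with transition energies $2E_c$. The intraband channels $c=\pm$ have multiplicity $n_c=1$. The interband channel $c=\times$ has $E_\times=p$ and $n_\times=2$. We write

$$w_c=\frac{n_cE_c(V_c^\xi)^2}{\Delta^2},\qquad V_c^\Delta=-\frac{\alpha_c}{\Delta}V_c^\xi,\qquad V_c^h=-b_cV_c^\xi .$$

Now $H^2=A+2K$, where $K=a\xi s_z+hs_x(\xi\tau_z+\Delta\tau_x)$ and $K^2=R^2$. Hence $|\pm\rangle\langle\pm|=\frac14(1+H/E_\pm)(1\pm K/R)$. The part of $HK$ that contributes to the required traces is $a\xi^2s_z\tau_z+a\xi\Delta s_z\tau_x-ah\Delta s_y\tau_y$. This gives

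$$w_\pm=\frac{a^2\xi^2}{R^2E_\pm},\qquad\alpha_\pm=\xi\pm\frac R\xi,\qquad b_\pm=\frac h\xi,\qquad E_\pm^2=\alpha_\pm^2+\Delta^2-\frac{\Delta^2h^2}{\xi^2}. \tag{4}$$

The poles at $\xi=0$ are cancelled by $w_\pm$ in every integral below.

The operator $\{K,s_x\}=2h(\xi\tau_z+\Delta\tau_x)$ has no matrix element between $K=R$ and $K=-R$, which gives $\alpha_\times=\xi$. The ground-state expectations of $[\tau_z,[H,\tau_z]]=-4\Delta\tau_x$ and $[s_x,[H,\tau_z]]=0$ give the sum rules $\sum_cw_c=2(p^2-h^2)/(pd)$ and $\sum_cw_cb_c=0$. Therefore

$$w_\times=\frac{2ph^2(p^2-r^2)}{dR^2},\qquad\alpha_\times=\xi,\qquad w_\times b_\times=-\frac{2pha^2\xi}{dR^2},\qquad\Gamma=\int_k\sum_cw_c. \tag{5}$$

At frequency $\omega=2E$, define

$$\langle\varphi\rangle=\int_k\sum_c\frac{w_c\varphi_c}{E_c^2-(E+i0)^2}.$$

By first-order perturbation theory, the gap equation and number conservation become

$$\Gamma\,\delta\Delta=\langle\alpha u\rangle,\qquad\langle u\rangle=0,\qquad u_c=\alpha_c\,\delta\Delta-\Delta\,\delta\xi+\Delta b_c\,\delta h. \tag{6}$$

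Eliminating $\delta\xi$ gives $\delta\Delta=\chi\,\delta h$, where

$$\chi=\frac\Delta D\left[\langle\alpha b\rangle-\frac{\langle\alpha\rangle\langle b\rangle}{\langle1\rangle}\right],\qquad D(E)=\Gamma-\langle\alpha^2\rangle+\frac{\langle\alpha\rangle^2}{\langle1\rangle}. \tag{7}$$

A change of the interaction gives instead $\delta\Delta=-\Delta\,\delta\Gamma/D$. A zero of $D$ in $0<E<E_g$ is thus an undamped Higgs mode. The value $D(0)$ is twice the curvature of the mean-field energy in $\Delta$ at fixed density. We call the state *stable* if $D(0)>0$.

For any real $\eta$, Eqs. (5) and (7) give

$$D=-F(\eta,E)+\frac{\langle\alpha+\eta\rangle^2}{\langle1\rangle},\qquad F(\eta,E)=\int_k\sum_cw_c\left[\frac{(\alpha_c+\eta)^2}{E_c^2-E^2}-1\right]. \tag{8}$$

For real $E^2<E_g^2$ this means $D=-\min_\eta F$, and consequently $dD/dE^2<0$.

## III. RESULTS AND DISCUSSION

We will use $U=p^2-E^2$ and the quartic polynomial in $\xi$

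$$P=(E_+^2-E^2)(E_-^2-E^2)=(T-E^2)^2+4a^2(\Delta^2-E^2)-4h^2E^2. \tag{9}$$

From $E_\pm=p\pm q$ we also have

$$\sum_\pm\frac1{E_\pm(E_\pm^2-E^2)}=\frac{2p(U+3q^2)}{dP},\qquad\sum_\pm\frac{\pm1}{E_\pm(E_\pm^2-E^2)}=-\frac{2q(3p^2+q^2-E^2)}{dP}. \tag{10}$$

### A. Undamped Higgs mode in the topological state

**Result 1.** *Let a stable state be topological, and let $E_g$ be attained at some $k_g\ne0$. Then $D$ has exactly one zero in $0<E<E_g$, and this zero is simple. There is therefore exactly one undamped Higgs mode with frequency $0<\Omega<2E_g$.*

This is the regime called $h>h_{sp}$ in Ref. [15]. A subscript $g$ will denote evaluation at $k_g$.

*Reduction to the threshold.* We have

$$\frac{dE_\pm^2}{d\xi}=2\xi+\beta\pm\frac{\beta\xi^2+2\xi r^2}{R}. \tag{11}$$

This equals $\beta$ at $\xi=0$, so $\xi_g\neq0$ and $w_-(k_g)>0$. As $E\uparrow E_g$, the function $F(\eta,E)$ increases, and it diverges unless $\eta=\eta_g\equiv-\alpha_-(k_g)$.

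Put $F_g=F(\eta_g,E_g)$. For any $C<F_g$, the sets $\{\eta:F(\eta,E)\le C\}$ are compact and nested, with empty intersection. They are therefore empty for $E$ near $E_g$, and

$$\lim_{E\uparrow E_g}D(E)=-F_g. \tag{12}$$

In the ordinary BCS gas $F_g=0$, which is why its Higgs oscillation sits at the threshold. We show that here $F_g>0$. For the rest of this subsection, $E=E_g$ and $\eta=\eta_g$.

*Relations at the minimum.* Put $x=\xi-\beta/2$ and $v=\xi_g-\beta/2$. At $k_g$ we have $\eta=(R-\xi^2)/\xi$, and the vanishing of Eq. (11) reads $\beta\eta=2(r^2-R)=E^2-T$. Since $T-x^2$ does not depend on $k$, this gives the first of the relations

$$T-E^2=x^2-v^2-\beta\eta,\qquad\Delta^2-E^2=\eta v,\qquad\Delta^2h^2=\xi_g^2\,\eta(\eta+v). \tag{13}$$

The second follows from $P'(\xi_g)=0$, and the third from Eq. (4). Insert the first relation into Eq. (9). Since $P$ has a double zero at $x=v$,

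$$P=(x-v)^2G,\qquad G=(x+v)^2-2\beta\eta. \tag{14}$$

*Topology fixes the sign of $\eta$.* Suppose $\eta\le0$. Then $T-E^2\ge0$ at $k_g$. In the topological state $T-E^2<0$ at $k=0$, so it vanishes at some $k'$ with $0<k'\le|k_g|$.

Because $P\ge0$ at every real momentum, Eq. (9) gives $\lambda^2k'^2(\Delta^2-E^2)\ge h^2E^2$. Hence $\Delta^2>E^2$, and $\eta\ne0$ by Eq. (13). Equation (9) then gives $P(\xi_g)\ge\beta^2\eta^2>0$, a contradiction. Thus $\eta>0$.

The quadratic $G$ now has two real roots and is negative between them. Since $G\ge0$ on the physical half-line $\xi\ge-\mu$, that half-line lies to the right of both roots:

$$x+v\ge\sqrt{2\beta\eta}>0\quad\text{for all }k. \tag{15}$$

In particular $G>0$ for $k\ne0$. Evaluating Eq. (15) at $k_g$ gives $v>0$, and evaluating it at $k=0$ gives $\xi_g>\mu$.

*The threshold identity.* Let $\Lambda=5p^2-q^2-E^2=2A+3d-E^2$. We claim that

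$$F_g=2\eta\int_k\frac{\Psi}{pdU},\qquad\Psi=(2\xi+\eta-v)(p^2-r^2)+a^2\left[\xi+\eta-v+\frac{\Lambda(\xi+\eta+v)}{G}\right]. \tag{16}$$

This identity holds in the BCS state as well, whenever $k_g\ne0$.

To derive it, let $f$ be the integrand of $F_g$, and set

$$n=(\xi+\eta)^2-X^2+E^2=\eta(2\xi+\eta-v),\qquad N=\xi^2n+\Delta^2h^2.$$

By Eq. (4), $\xi^2[(\alpha_\pm+\eta)^2-E_\pm^2+E^2]=N\pm2\eta\xi R$. With Eq. (10), the intraband part of $f$ is

$$\frac{2a^2}{pdP}\left[\frac{N(U+3q^2)}{q^2}-2\eta\xi(3p^2+q^2-E^2)\right].$$

Using Eq. (2) and $h^2(p^2-r^2)=q^2(p^2-h^2)-a^2\xi^2$, the interband part is

$$\frac{2h^2[(p^2-r^2)n-a^2\Delta^2]}{pdq^2U}=\frac2{pdU}\left[n(p^2-h^2)-\frac{a^2N}{q^2}\right].$$

Writing $P=U^2+q^2(q^2-2p^2-2E^2)$, one checks that

$$U(U+3q^2)-P=q^2\Lambda,\qquad2U(3p^2+q^2-E^2)=(A-E^2)\Lambda+P.$$

The two parts therefore add up to

$$\tfrac12pdU\,f=n(p^2-h^2)-\eta\xi a^2+\frac{a^2\Lambda}{P}\left[N-\eta\xi(A-E^2)\right].$$

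By Eq. (13), $A-E^2=2\xi^2+2\eta\xi_g+v^2-x^2$, and

$$N-\eta\xi(A-E^2)=\eta(x-v)^2(\xi+\eta+v).$$

The double zero cancels that of $P$. Substituting $p^2-h^2=(p^2-r^2)+a^2$ gives Eq. (16). The integrand is bounded and is $O(\xi^{-2})$ at large $\xi$.

*Positivity.* It remains to show that $\Psi>0$ for $k\ne0$. Note that $U>0$, $p^2\geq r^2$ and $d\ge E^2$, so $\Lambda>0$. For $x\ge v$ we have $\xi>v$, and every term of $\Psi$ is positive.

For $-v<x<v$, put $\delta=v^2-x^2>0$. Equation (13) gives $T<E^2-\delta$. Hence $p^2-X^2=(d-T)/2>\delta/2$, and

$$p^2-r^2=\frac{a^2\Delta^2}{p^2-X^2}\le\frac{2a^2\Delta^2}\delta,\qquad\Lambda=4X^2-2T+3d-E^2>4\Delta^2+2\delta.$$

We also have

$$2\xi+\eta-v>2x-v>-\frac{3\delta}{2(x+v)},\qquad\xi+\eta-v>-\frac\delta{x+v},\qquad\frac{\xi+\eta+v}G>\frac1{x+v}.$$

Together these bounds give

$$\Psi>a^2\,\frac{-3\Delta^2-\delta+4\Delta^2+2\delta}{x+v}=a^2\,\frac{\Delta^2+\delta}{x+v}>0. \tag{17}$$

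Thus $F_g>0$. The function $D$ falls, with nonzero slope, from $D(0)>0$ to $-F_g<0$. This proves Result 1.

The bound (17) is pointwise and does not involve $\rho(\xi)$. In the two-dimensional Rashba gas with a perpendicular Zeeman field, a spin rotation about the field axis brings the BdG matrix to the form (1) with $a=\lambda|\mathbf k|$. This rotation leaves the three perturbations unchanged, and the integrals in Eq. (8) converge without a cutoff. **Result 1 therefore also holds for the two-dimensional Rashba superfluid.**

### B. Position of the mode and comparison with the BCS state

Weak coupling means $\Delta\to0$ at fixed $\mu,h,\lambda$, where $|\mu|\ne h$ and the normal gas has nonzero density. Put $L=\ln(h/\Delta)$.

**Result 2.** *At sufficiently weak coupling the state is stable, and it has a Higgs mode below $2E_g$ if and only if it is topological. In that case, with $j=\xi_g/v$,*

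$$1-\frac\Omega{2E_g}\simeq\frac2{\pi^2}\,(j^3+j^2+j-1)^2\left(\frac{h\Delta}{\xi_g^2}\right)^4L^2. \tag{18}$$

Here and below, $\simeq$ means that the ratio tends to one. In this limit $k_g$ tends to a Fermi point, where $|\xi|=r$. Equations (9) and (13) give

$$\eta_g\simeq\frac{\Delta^2h^2}{\xi_g^2v},\qquad E_g\simeq\Delta\left|\frac{a_g}{\xi_g}\right|.$$

*BCS state.* There are two Fermi points $\xi_1<\xi_2$, with $\xi_1+\xi_2=\beta$. Their gaps are $\simeq\Delta(1-h^2/\xi_i^2)^{1/2}$. Since $|\xi_1|<\xi_2$, the smaller gap is at $\xi_1$. Hence $v<0$ and $\eta_g<0$.

The function $G=(x+v)^2+2\beta|\eta_g|$ is small only near $x=-v$, where $\xi+\eta_g+v\to\beta/2>0$. The last term of $\Psi$ is therefore positive in a fixed neighborhood of this point. On the window $|x+v|<\Delta$ we have $d=O(\Delta)$ and $G=O(\Delta^2)$, so this term contributes at least a constant times $\Delta^{-2}$ to the integral in Eq. (16). Everything else contributes $O(L)$. Thus $F_g<0$, and $D>0$ throughout $[0,E_g)$.

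*Topological state.* There is one Fermi point. Near it we use the variable $s=\alpha_-+\eta_g$, for which $d\xi/ds\simeq j$ at $k_g$. By Eq. (4),

$$E_-^2=E_g^2+s^2[1+O(\Delta^2)],\qquad\rho\,w_-d\xi=W[1+O(s)]\frac{ds}{E_-},\qquad W\simeq\frac{\rho_g\,j\,a_g^2}{\xi_g^2}.$$

With $z=E/E_g$, the singular integral is

$$\int_{-\infty}^\infty\frac{ds}{\sqrt{s^2+E_g^2}\,(s^2+E_g^2-E^2)}=\frac{2\Phi(z)}{E_g^2},\qquad\Phi(z)=\frac{\arcsin z}{z\sqrt{1-z^2}}.$$

It dominates both $\langle1\rangle$ and $[F_g-F(\eta_g,E)]/(E_g^2-E^2)$, since the other channels and momenta contribute $O(1)$. Equation (8) then gives, uniformly in $0\le z<1$,

$$D=-F_g+\left[2W(1-z^2)\Phi+\frac{Y^2E_g^2}{2W\Phi}\right][1+o(1)],\qquad Y=\langle\alpha+\eta_g\rangle. \tag{19}$$

The leading part of the integrand of $Y$ is odd in $s$, so $Y=O(L)$. The term containing $Y$ is therefore of relative order $\Delta^2L^2$.

In Eq. (16) the logarithm comes from $\int d\xi/d\simeq L/v$. At the Fermi point $p\to\xi_g$, $\Lambda\to4\xi_g^2$ and $G\to4v^2$, so $\Psi\to a_g^2v(j^3+j^2+j-1)$. Hence

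$$F_g\simeq2W(j^3+j^2+j-1)\left(\frac{h\Delta}{\xi_g^2}\right)^2L.$$

It follows that $D(0)\simeq2W>0$, and that the zero of $D$ satisfies $\sqrt{1-z^2}\simeq F_g/(\pi W)$. This proves Result 2, in both one and two dimensions.

*Coupling to the Zeeman field.* The square bracket in Eq. (7) equals $\langle(\alpha+\eta)(b-h/\xi_g)\rangle$, where $\eta$ minimizes $F$. Near $k_g$ we have $b_--h/\xi_g\simeq-hjs/\xi_g^2$, so the lower branch contributes $-2WLhj/\xi_g^2$. The factor $1/d$ in $w_\times b_\times$ contributes $-2WLh/\xi_g^2$. The remaining terms are $o(L)$. The two logarithms have the same sign, so at weak coupling a change of $h$ does excite the mode.

*Deep binding.* The shift (18) is small, but the mode need not stay near the threshold. Fix $|\mu|<h$ and let $\Delta\to0$ with $\lambda/\Delta$ fixed. Equation (19) still applies, with $\xi_g\to h$, $j\to1$ and $W=O(\Delta^2)$.

Now $w_\times\to2/\xi$ for $\xi>h$, and $w_\times\to0$ for $\xi<h$. With $I_l=\int_h^\infty\rho\,\xi^{l-3}d\xi$, we get $Y\to2I_1$, and Eq. (16) gives $F_g\simeq2\Delta^2(2I_1/h-I_0)$. The condition $D=0$ becomes

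$$\frac{\rho_ga_g^2}{h^2\Delta^2}=\frac{2I_1/h-I_0-I_1^2/(\rho_g\Phi)}{(1-z^2)\Phi},\qquad z=\frac\Omega{2E_g}. \tag{20}$$

Since $I_0<I_1/h$ and $I_1\le\rho_g/h$, the right side rises from a positive value to infinity as $z$ goes from 0 to 1. Every value of $\Omega/2E_g$ in $(0,1)$ thus occurs for some $\lambda/\Delta$. These states are stable in the sense of Sec. II. We do not claim that they are global energy minima.

### C. Abrupt and slow ramps of the effective Zeeman field

We return to one dimension. Let $\omega_i$ be the values of $2E_-$, $2E_+$ and $E_++E_-$ at their stationary points in $k\ge0$. We exclude accidental degeneracies by assuming that the $\omega_i$ are distinct and that the second derivatives at these points are nonzero.

For a given $E$, call $(c,k)$ with $k\ge0$ an *active point* if $E_c(k)=E$ and $(V_c^\Delta,V_c^\xi)\ne0$. By Eqs. (4) and (5), this vertex can vanish only at $k=0$. There it vanishes in all channels except the interband channel of the BCS state.

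Call an energy $E\ge E_g$ *resonant* if one of the following holds:

- No active point is stationary, and Eq. (6) has a nonzero solution with $\delta h=0$.
- An active point $(c,k)$ is stationary, and $F(-\alpha_c(k),E)=0$.

The second case is what produces the Volkov-Kogan law in the ordinary gas.

**Result 3.** *In a stable state with no resonant energy, a small step $\delta h$ at $t=0$ gives*

$$\frac{\delta\Delta(t)}{\delta h}=\chi(0)-Z\cos\Omega t-\sum_i\frac{\mathrm{Re}\left[B_i\,e^{-\mathrm i\omega_it+\mathrm i\pi/4}\right]}{\sqrt\pi\,\omega_i\,t^{3/2}}+O(t^{-5/2}). \tag{21}$$

*Here $\chi\simeq Z\Omega^2/(\Omega^2-\omega^2)$ near the discrete mode, $Z=0$ if there is no such mode, and $B_i$ is the coefficient of $\sqrt{\omega_i-\omega}$ in $\chi$. There are no resonant energies in the states of Result 1, or in the weakly coupled BCS state. For $\mu\le0$ there are none above $E_g$.*

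*Absence of resonances.* The energy $E_g$ is covered by the signs of $F_g$ found above, so let $E>E_g$ be resonant.

In the first case, Eq. (6) implies $\Gamma|\delta\Delta|^2=\langle|u|^2\rangle$. Its imaginary part forces the vertex of $u$ to vanish at every active point. In the second case, $\mathrm{Im}F=0$ has the same effect. Either way, all active points share one value of $\alpha$.

An intraband active point has $E^2<\alpha^2+\Delta^2$ by Eq. (4). An interband one has $E^2=p^2\ge X^2=\alpha^2+\Delta^2$. The largest solution $k_*$ of $E_-(k)=E$ is always active, so no interband point is active. By Eq. (4), any second active point must have $\xi=-\xi_*$.

Suppose first that $\xi_*>\mu$. This holds when $\mu\le0$, and it holds in the states of Result 1 because $\xi_*>\xi_g>\mu$. Then $-\xi_*$ is outside the physical range, and $k_*$ is the only active point.

It follows that $U>0$ for $k\neq0$, and that $P$ has the sign of $\xi^2-\xi_*^2$. In particular $k_*$ is not stationary. With $\eta=-\alpha_-(k_*)$, Eq. (6) gives $\langle\alpha+\eta\rangle=0$ and $\langle\alpha(\alpha+\eta)\rangle=\Gamma$. Therefore $\langle\alpha^2-\eta^2\rangle=\Gamma$. But Eqs. (4), (5) and (10) give

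$$\langle\alpha^2-\eta^2\rangle-\Gamma=-\int_k\left[\frac{2pa^2\Delta^2h^2(U+3q^2)}{dR^2\xi_*^2}\,\frac{\xi^2-\xi_*^2}P+\frac{w_\times}U\left(p^2-X^2+\frac{\Delta^2h^2}{\xi_*^2}\right)\right]<0,$$

which is a contradiction.

The remaining case is the weakly coupled BCS state with $\mu>h$ and $\xi_*\le\mu$. At $\Delta=0$ there is a point with $\xi>\mu$ and $|\xi-r|<\mu-h=E_-(0)$. So for small $\Delta$, the condition $\xi_*\le\mu$ implies $E<E_-(0)$. The lower branch then has a second active point, which must lie at $-\xi_*$.

At both points $R=\xi(\xi-\alpha)$, and $R^2(\xi_*)-R^2(-\xi_*)=2\beta\xi_*^3$. Hence $\alpha=-\beta/2$, and $R(-\xi_*)>0$ gives $\xi_*>\beta/2$. The slope (11) at $k_*$ is nonnegative, which now reads $2\Delta^2h^2\ge\beta\xi_*^3>\beta^4/8$. This fails for small $\Delta$.

*The long-time expansion.* The response to the step is $\int(d\omega/2\pi)\,e^{-\mathrm i\omega t}\,\mathrm i\chi/(\omega+\mathrm i0)$.

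There are no poles in the upper half-plane. Indeed, the imaginary part of $\Gamma|\delta\Delta|^2=\langle|u|^2\rangle$ forces $E^2$ to be real, and $D\ge D(0)>0$ for $E^2<0$.

At large $E$ we have $\langle1\rangle\simeq-\Gamma/E^2$, $\langle\alpha\rangle=O(E^{-3/2})$, $\langle\alpha^2\rangle=O(E^{-1/2})$, and $\langle b\rangle,\langle\alpha b\rangle=O(E^{-2})$. Hence $\chi=O(\omega^{-3/2})$. These estimates can be differentiated, because the spectral densities have convergent expansions in $E^{-1/2}$. The long-time behavior is therefore set by the singularities at finite real $\omega$.

The brackets are analytic away from $\pm\omega_i$. Near $\omega_i$, put $\zeta=\sqrt{\omega_i-\omega}$. Each bracket has the form $f_1(\omega)+f_2(\omega)/\zeta$ with $f_1,f_2$ analytic. There are two cases.

- If the stationary point is not active, then $f_2(\omega_i)=0$. Nonresonance makes $\chi$ analytic in $\zeta$.
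- If it is active, shift $\alpha$ to $\varphi=\alpha+\eta$, with $\varphi=0$ at that point. Then

$$\chi=\Delta\,\frac{\langle\varphi b\rangle-\langle\varphi\rangle\langle b\rangle/\langle1\rangle}{-F(\eta,E)+\langle\varphi\rangle^2/\langle1\rangle}. \tag{22}$$

In Eq. (22), $\langle1\rangle$ diverges as $1/\zeta$, $\langle b\rangle$ diverges at most as fast, and the other quantities stay bounded. Since $F\ne0$, the function $\chi$ is again analytic in $\zeta$.

The inverse square roots of the one-dimensional density of states thus cancel at every $\omega_i$. The Fourier transform of $\zeta$ is $-e^{-\mathrm i\omega_it-\mathrm i\pi/4}/(2\sqrt\pi\,t^{3/2})$, and that of $\zeta^3$ is $O(t^{-5/2})$. Adding the negative frequencies and the poles at $0$ and $\pm\Omega$ gives Eq. (21).

*A third frequency.* The point $k=0$ is always stationary, so the $\omega_i$ include

$$\omega_\times=E_+(0)+E_-(0)=2\max\left(h,\sqrt{\mu^2+\Delta^2}\right). \tag{23}$$

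Its amplitude does not vanish identically. In the BCS state, use Eq. (22) with $\eta=\mu$. Both $\varphi_\times$ and $b_\times$ are $O(k^2)$, so

$$B_\times\propto\langle\varphi\rangle\left[F\langle b\rangle-\langle\varphi\rangle\langle\varphi b\rangle\right]/F^2.$$

Take $\mu<0$ and $\lambda\to0$. Then $\langle\varphi\rangle\to\int_k2/[X(\xi-\mu)]>0$ and $F\to2\mu\langle\varphi\rangle$. To order $\lambda^2$, therefore, $B_\times\propto\langle(\mu-\alpha)b\rangle$. The imaginary part of this bracket comes from a single point on the lower branch. It is nonzero, because $\alpha^2=\mu^2+\Delta^2h^2/\xi^2\ne\mu^2$ there.

*Slow ramps.* By superposition, a linear ramp of duration $t_0$ multiplies each oscillating term of frequency $\omega$ in Eq. (21) by $\sin(\omega t_0/2)/(\omega t_0/2)$ and delays it by $t_0/2$. This suppresses the high frequencies, in line with the slow ramps of Ref. [15].

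*Relation to the earlier simulations.* For the BCS quench of Ref. [15], both minima are at $k=0$, and the quoted Volkov-Kogan periods are $6.41/E_F$ and $1.66/E_F$. Equation (23) then gives $\omega_\times\approx2.38E_F$. We have not evaluated its amplitude at those parameters.

For the topological quench, $h=1.2E_F$, $\Delta=0.21E_F$, $\lambda=1.5E_F/k_F$ and $k_g\approx2k_F$. Equation (18) gives a leading-logarithm estimate of order $10^{-5}$ for $1-\Omega/2E_g$. This is far below the resolution of those simulations, and it is consistent with their agreement with the Volkov-Kogan frequency. At these parameters the mode differs from a threshold oscillation mainly in that it does not decay. A large frequency shift occurs in the regime of Eq. (20).

## IV. CONCLUSIONS

We have obtained the exact linear response of the order parameter in the mean-field theory of a one-dimensional SOC Fermi superfluid. Every stable topological state with its gap at nonzero momentum has one discrete Higgs mode below the continuum, at any interaction strength. The same is true of the two-dimensional Rashba gas. At weak coupling the BCS state has no such mode, so the mode distinguishes the two phases in the bulk. In one dimension, the other oscillations are $t^{-3/2}$ tails at the stationary points of three continua.

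For states not covered by the last two sentences of Result 3, the absence of resonances remains an assumption, which can be checked from Eqs. (6) and (8). Damping at finite amplitude, where harmonics of $\Omega$ reach the continuum, and damping by fluctuations beyond mean field are left for further work.

## References

[1] D. Pekker and C. M. Varma, Annu. Rev. Condens. Matter Phys. **6**, 269 (2015).

[2] A. Behrle et al., Nat. Phys. **14**, 781 (2018); P. Dyke et al., arXiv:2310.03452.

[3] A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).

[4] V. Gurarie, Phys. Rev. Lett. **103**, 075301 (2009); E. A. Yuzbashyan, M. Dzero, V. Gurarie, and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).

[5] T. Cui, M. Schütt, P. P. Orth, and R. M. Fernandes, arXiv:1908.06125.

[6] R. A. Barankov and L. S. Levitov, arXiv:0704.1292; R. A. Barankov, arXiv:0812.4575.

[7] G. M. Bruun, arXiv:1403.6876.

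[8] H. Gao, F. Schlawin, and D. Jaksch, arXiv:2106.05076.

[9] J. Lorenzana and G. Seibold, arXiv:2305.19188; S. Tian, N. Tsuji, and D. Manske, arXiv:2604.15120.

[10] M. Dzero and E. A. Yuzbashyan, arXiv:2610.10826; M. Dzero and A. Levchenko, arXiv:2612.04482.

[11] L. He and X.-G. Huang, arXiv:1207.2810.

[12] Y. Dong, L. Dong, M. Gong, and H. Pu, Nat. Commun. **6**, 6103 (2015).

[13] M. Dzero, A. A. Kirmani, and E. A. Yuzbashyan, arXiv:1507.08681.

[14] J. A. Scaramazza, P. Smacchia, and E. A. Yuzbashyan, arXiv:1812.04410.

[15] G. Fan, X.-L. Chen, and P. Zou, *Probing two Higgs oscillations in a one-dimensional Fermi superfluid with Raman-type spin-orbit coupling*, arXiv:2203.02919.

[16] Z. Gao, L. He, H. Zhao, S.-G. Peng, and P. Zou, arXiv:2210.10407.

[17] R. M. Lutchyn, J. D. Sau, and S. Das Sarma, Phys. Rev. Lett. **105**, 077001 (2010); Y. Oreg, G. Refael, and F. von Oppen, Phys. Rev. Lett. **105**, 177002 (2010).
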